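\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}

\begin{document}

\title[Orbit lengths of primitive groups]{Orbit Lengths of Primitive Groups on $k$-Sets and $(k+1)$-Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a permutation group of degree $n$. We say that $G$ has the Siemons--Wagner property $\star_k$ if some $k$-set has a longer orbit than every $(k+1)$-set containing it. The primitive groups with $\star_k$ were found for $k=2$ in 1988 and for $k=3$ in 2026; in both cases there are only finitely many. We prove that, for every $k$, only finitely many primitive groups have $\star_k$. We also show that this fails if $k$ is allowed to vary: infinitely many primitive groups have $\star_k$ for some $k\le n/2-1$, they need not be $2$-homogeneous, and $k/n$ can be arbitrarily small. The paper ends with some problems.
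\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a permutation group on a set $\Omega$ of $n$ points, acting on the right. For $\Delta\subseteq\Omega$, we denote by $\Delta^G$ the orbit of $\Delta$, by $G_\Delta$ its setwise stabiliser, and by $G_{(\Delta)}$ its pointwise stabiliser. We write $\Delta+x$ and $\Delta-x$ for $\Delta\cup\{x\}$ and $\Delta\setminus\{x\}$. A set $\Delta$ of size $k$, with $1\le k<n$, is a \emph{Siemons--Wagner set} if
\[
|\Delta^G|>|(\Delta+x)^G|\qquad\text{for all }x\in\Omega\setminus\Delta .
\]
Equivalently, adding any point to $\Delta$ increases the order of its stabiliser. If such a $k$-set exists, we say that $G$ has the property $\star_k$.

The symmetric group has $\star_k$ whenever $n/2\le k<n$, so the range of interest is $n\ge 2k+2$. In this range Livingstone and Wagner \cite{lw} showed that $G$ has at least as many orbits on $(k+1)$-sets as on $k$-sets. The corresponding question about the lengths of the orbits was raised by Siemons and Wagner, who proved the following.

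\begin{thm}[\cite{sw}]
The only primitive group of degree $n\ge6$ with $\star_2$ is $\PSL(2,5)$, with $n=6$.
\end{thm}

The next case was solved by Bradley \cite{bradley} for $3$-homogeneous groups. His conjecture for primitive groups is the subject of a recent preprint of Zhang.

\begin{thm}[\cite{zhang}]
The only primitive groups of degree $n\ge8$ with $\star_3$ are $\PSL(2,7)$ and $\PGL(2,7)$, with $n=8$.
\end{thm}

Zhang asks which primitive groups have $\star_k$ for $k\ge4$, and remarks that no classification is in sight. The two theorems above suggest two finiteness questions. Are there only finitely many primitive groups with $\star_k$ for each $k$? Are there only finitely many altogether with $n\ge 2k+2$? We answer both, the first in the affirmative and the second in the negative. Neither of the theorems above is used.

\begin{thm}\label{finite}
For every $k\ge1$, only finitely many primitive permutation groups have $\star_k$.
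\end{thm}

\begin{thm}\label{infinite}
For every $r\ge1$ there is $d_0$ such that, for $d\ge d_0$, each of the primitive groups in Table~\ref{t:ex} has $\star_k$ for some $k$ satisfying the bound in the last column. In particular, $n\ge2k+2$ in every case.
\end{thm}

\begin{table}[htbp]
\[
\begin{array}{|c|c|c|c|}
\hline
G & n & \text{Conditions} & \text{Bound}\\
\hline\hline
\AGL(d,2) & 2^d & & k\le n/2-1\\
\hline
\PSL(d,q)\wr S_r & \left(\frac{q^d-1}{q-1}\right)^r & q\text{ even},\ q\ge2r,\ q-1\text{ divides }d & k<rn/q-1\\
\hline
\end{array}
\]
\caption{\label{t:ex}Primitive groups with $\star_k$}
\end{table}

In the second row the wreath product has its product action. For $r=1$ and $q=2$ we get $\PSL(d,2)$ for all large $d$. For $r=1$ and $d=q-1$ we get examples with
\[
k\le(1+o(1))\,\frac{n\log\log n}{\log n}.
\]
For $r\ge2$ the groups are not $2$-homogeneous. So the reduction to $2$-homogeneous groups, on which the treatment of $k=3$ in \cite{zhang} is based, does not extend to all $k$.

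Theorem~\ref{finite} is qualitative. We do not list the groups for any $k\ge4$, and we give no explicit bound for their degrees.

Two steps of the method have parallels in the work of Ara\'ujo and Cameron \cite{ac}. They ask when the orbit of a small partition under a $3$-homogeneous group is also an orbit of the normalizer, and this too is a comparison of two stabilisers. They hold all points but one in place, count the positions of the last point at which an extra symmetry appears, and choose a point avoiding them. In their application to semigroups, they move between $k$-sets by exchanging one point at a time, and compose such moves to obtain permutations of the original set. We use analogues of both devices. Their count depends on the cross ratio; ours is valid in every group whose elements have few fixed points.

In Section~\ref{prelim} we collect the elementary properties of Siemons--Wagner sets. In Section~\ref{few} we show that, when fixed points are few, $\star_k$ forces a large $2$-subgroup of bounded exponent; neither primitivity nor the Classification of Finite Simple Groups is needed there. Section~\ref{prim} contains the proof of Theorem~\ref{finite}, which does depend on the Classification. Theorem~\ref{infinite} is proved in Section~\ref{examples}, and Section~\ref{problems} lists some open problems.

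\section{Siemons--Wagner sets}\label{prelim}

Throughout this section $\Delta$ is a Siemons--Wagner set of size $k$, and $H=G_\Delta$. Clearly every set in $\Delta^G$ is also a Siemons--Wagner set. The following two lemmas go back to \cite{sw}; we include the short proofs.

\begin{lem}\label{short}
For each $x\notin\Delta$, some element of $G_{\Delta+x}$ moves $x$. Every orbit of $H$ on $\Omega$ has length at most $k$.
\end{lem}

\begin{proof}
The stabiliser of $x$ in $G_{\Delta+x}$ is $H_x$. Since $|H|<|G_{\Delta+x}|$, we have
\[
1\le|x^H|=|H:H_x|<|G_{\Delta+x}:H_x|=|x^{G_{\Delta+x}}|\le k+1 .
\]
The orbits of $H$ inside $\Delta$ obviously have length at most $k$.
\end{proof}

If $k=1$, the lemma shows that $H=1$, and then $|G_{\Delta+x}|=2$. A transitive group with $\star_1$ is therefore regular of even order, and is primitive only if $n=2$.

Recall that the \emph{rank} of a transitive group is its number of orbits on ordered pairs.

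\begin{lem}\label{rank}
If $G$ is primitive and $k\ge2$, then every orbit of $G$ on $2$-sets has a member inside $\Delta$. Hence $G$ has rank at most $k(k-1)+1$.
\end{lem}

\begin{proof}
Suppose that the orbit $\Gamma$ has no member inside $\Delta$. By primitivity, $\Gamma$ is the edge set of a connected graph on $\Omega$. Let $y\in\Delta$, and let $x$ be any neighbour of $y$, so that $x\notin\Delta$. Choose $g\in G_{\Delta+x}$ moving $x$. All edges inside $\Delta+x$ contain $x$, and so they all contain $xg$. Thus $\{x,y\}$ is the only such edge, and $g$ interchanges $x$ and $y$. In particular $g\in G_{\Delta-y}$.

It follows that the orbit of $y$ under $G_{\Delta-y}$ contains all neighbours of $y$, and hence all neighbours of each of its points. So this orbit is $\Omega$, which is absurd, since it is disjoint from the non-empty set $\Delta-y$.
\end{proof}

\section{Groups whose elements have few fixed points}\label{few}

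Let $\mu(G)$ be the largest proportion of points fixed by a non-identity element of $G$. The main theorem of this section is the following.

\begin{thm}\label{structure}
For every $k$ there is a constant $C$ with the following property. Let $G$ be a permutation group of degree $n\ge C$ with $\mu(G)\le1/C$, and let $\Delta$ be a Siemons--Wagner set of size $k$. Then
\begin{enumerate}
\item $G_\Delta=1$;
\item for some $y\in\Delta$, the group $G_{(\Delta-y)}$ contains a $2$-subgroup of exponent at most $C$ and order at least $n/C$.
\end{enumerate}
\end{thm}

The $2$-subgroup cannot be avoided: an elementary abelian $2$-group which fixes $k-1$ points and is regular on the remaining ones has $\star_k$.

We prove the theorem in four lemmas. Fix $k$, and consider a sequence of pairs $(G,\Delta)$ as in the theorem, with $n\to\infty$ and $\mu(G)\to0$. It is enough to show that (1) and (2) hold, with one constant $C$, for all late terms of any such sequence. The word \emph{bounded} and the notation $o(\cdot)$ refer to the sequence, and all assertions are made for large $n$. As before, $H=G_\Delta$.

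\begin{lem}\label{bounded}
We have $|H|\le2k$, and $H_x=1$ for all but $o(n)$ points $x$.
\end{lem}

\begin{proof}
By Lemma~\ref{short}, $H$ has at least $n/k$ orbits. By the Orbit-Counting Lemma, it has at most $n/|H|+\mu(G)n$. As $\mu(G)\le1/(2k)$, we get $|H|\le2k$. The non-identity elements of $H$ then fix at most $2k\mu(G)n$ points between them.
\end{proof}

For $x\notin\Delta$ and $g\in G_{\Delta+x}$, the \emph{pattern} of $g$ is the permutation of $\Delta\cup\{*\}$ obtained from the action of $g$ on $\Delta+x$ by writing $*$ in place of $x$. There are $(k+1)!$ possible patterns.

Suppose that $W\subseteq\Omega\setminus\Delta$, and that for each $x\in W$ we are given $g_x\in G_{\Delta+x}$ moving $x$, all with the same pattern. Then the points $y=xg_x$ and $y'=xg_x^{-1}$ of $\Delta$ do not depend on $x$, and all the $g_x$ map $\Delta-y'$ onto $\Delta-y$ in the same way. Put $L=G_{(\Delta-y)}$, fix $x_0\in W$, and let $g=g_{x_0}$. Then, for each $x\in W$, there is $\ell_x\in L$ with
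\begin{equation}\label{coset}
g_x=g\ell_x\qquad\text{and}\qquad x=y'g_x=x_0\ell_x .
\end{equation}
In particular the $\ell_x$ are distinct. Note also that $L_y\le H$, so that $|L_y|\le2k$ and $|L|\le2kn$.

\begin{lem}\label{large}
There is $y\in\Delta$ such that $|G_{(\Delta-y)}|\ge(n-k)/(k+1)!$.
\end{lem}

\begin{proof}
For each $x\notin\Delta$ choose $g_x\in G_{\Delta+x}$ moving $x$, and apply (\ref{coset}) to the most frequent pattern.
\end{proof}

We now count the points at which a symmetry other than an interchange can appear.

\begin{lem}\label{swap}
There are only $o(n)$ points $x\notin\Delta$ for which some $g_x\in G_{\Delta+x}$ satisfies $xg_x^2\ne x$.
\end{lem}

\begin{proof}
Suppose not. After passing to a subsequence, we have a fixed $\varepsilon>0$ and a set $W$ of at least $\varepsilon n$ such points, for which the elements $g_x$ have the same pattern. We use the notation of (\ref{coset}). Since $xg_x^2\ne x$, we have $y\ne y'$.

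Let $D=\{\ell_x:x\in W\}$ and $\delta=\varepsilon/(2k)$, so that $|D|\ge\delta|L|$ and $|L|\ge\varepsilon n$. The equation $xg_x=y$ says that
\begin{equation}\label{invert}
x_0\ell g=y\ell^{-1}\qquad\text{for all }\ell\in D.
\end{equation}
For $m\in L$, put $\tilde m=gmg^{-1}$. This element fixes $\Delta-y'$ pointwise, and so it fixes $y$. If both $\ell$ and $m^{-1}\ell$ lie in $D$, then two applications of (\ref{invert}) give
\[
x_0\ell\,\tilde m=y\ell^{-1}mg^{-1}=y(m^{-1}\ell)^{-1}g^{-1}=x_0m^{-1}\ell .
\]
Consequently, if $\ell,m,u\in L$ satisfy
\begin{equation}\label{four}
\ell,\quad m^{-1}\ell,\quad \ell u,\quad m^{-1}\ell u\ \in D,
\end{equation}
then $\tilde mu$ and $u\tilde m$ both map $x_0\ell$ to $x_0m^{-1}\ell u$.

The triples $(\ell,m,u)$ satisfying (\ref{four}) correspond bijectively to the quadruples $(a,b,c,d)\in D^4$ with $a^{-1}c=b^{-1}d$. By the Cauchy--Schwarz inequality there are at least $|D|^4/|L|\ge\delta^4|L|^3$ of them. So at least $\delta^4|L|^2/2$ pairs $(m,u)$ satisfy (\ref{four}) for at least $\delta^4|L|/2$ elements $\ell$. The points $x_0\ell$ with $\ell\in D$ are distinct. Thus, for each of these pairs, $\tilde mu$ and $u\tilde m$ agree on more than $\mu(G)n$ points, and hence are equal.

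Only $|L|$ pairs have $m=1$. So there is $m\ne1$ such that $\tilde m$ commutes with at least $\delta^4|L|/2-1$ elements $u$ of $L$. Since $\tilde m$ fixes $y$, it fixes $yu$ for every such $u$. As $|L_y|\le2k$, this gives more than $\mu(G)n$ fixed points. Hence $\tilde m=1$, a contradiction.
\end{proof}

Let $\Delta'\in\Delta^G$ and $x\notin\Delta'$. We say that $x$ is \emph{good} for $\Delta'$ if every non-identity element of $G_{\Delta'+x}$ is an involution and moves $x$. If $H_x=1$ and $xg^2=x$ for all $g\in G_{\Delta+x}$, then $x$ is good for $\Delta$. So, by Lemmas~\ref{bounded} and~\ref{swap}, all but $o(n)$ points are good for $\Delta$, and the same holds for each $\Delta'\in\Delta^G$.

From now on $y$ is a point given by Lemma~\ref{large}, $A=\Delta-y$ and $L=G_{(A)}$. In the next lemma, exchanges of points are used to build elements of a conjugate of $H$.

\begin{lem}\label{ramsey}
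We have $H=1$. Moreover, there is a constant $M$, depending only on $k$, such that any subgroup $K$ of bounded index in $L$ contains at least $|K|/M^2$ involutions.
\end{lem}

\begin{proof}
Let $M$ be a large integer, to be specified in terms of $k$. Choose $a_1,\ldots,a_M\in K$ independently and uniformly at random, and put $x_i=ya_i$. The orbit $y^K$ is disjoint from $A$, and its size is at least $|K|/(2k)$, which is at least a fixed positive multiple of $n$. So the following holds with probability $1-o(1)$:
\begin{quote}
the $x_i$ are distinct, and each $x_i$ is good for every member of $\Delta^G$ contained in $A\cup\{x_j:j\ne i\}$.
\end{quote}
Indeed, once the other points have been chosen, there are at most $2^{k+M}$ such sets, and each excludes $o(n)$ values of $x_i$. We show that, whenever this event occurs, $H=1$ and some $a_i^{-1}a_{i'}$ with $i\ne i'$ is an involution. Since each $a_i^{-1}a_{i'}$ is uniformly distributed in $K$, the lemma will follow.

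For $1\le j\le k$, we colour the $j$-subsets $\{i_1<\cdots<i_j\}$ of $\{1,\ldots,M\}$. The colour is the set of those injections $\Delta\to A\sqcup\{1,\ldots,j\}$ which are induced by an element of $G$ when each symbol $t$ is read as $x_{i_t}$. The number of colours is bounded in terms of $k$. By Ramsey's Theorem we can choose $M$ so that there is always a set of $k+1$ indices which is monochromatic for every $j\le k$. We renumber these indices $1,\ldots,k+1$, keeping their order.

Let $j$ be maximal such that $B\cup\{x_1,\ldots,x_j\}\in\Delta^G$ for some $B\subseteq A$. Then $1\le j\le k$, because $A+x_1=\Delta a_1$. For such a set $B$, put
\[
\Sigma=B\cup\{x_1,\ldots,x_{j+1}\},\qquad \Delta_i=\Sigma-x_i,\qquad P=G_\Sigma .
\]
By the choice of the indices, all of $\Delta_1,\ldots,\Delta_{j+1}$ lie in $\Delta^G$, and there are elements $\varphi_i\in G$ mapping $\Delta_i$ onto $\Delta_{j+1}$, fixing $B$ pointwise, and preserving the order of the subscripts of the remaining points.

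If some $\pi\in P$ mapped $x_i$ into $B$, then the set $\Delta_i\pi=\Sigma-x_i\pi$ would lie in $\Delta^G$ and contain $x_1,\ldots,x_{j+1}$, contrary to the maximality of $j$. So $P$ permutes $x_1,\ldots,x_{j+1}$. Since $x_i$ is good for $\Delta_i$, every non-identity element of $P$ acts on these $j+1$ points as an involution without fixed points.

For $\pi\in P$, define $i(\pi)$ by $x_{j+1}\pi=x_{i(\pi)}$. Then $\pi\varphi_{i(\pi)}$ stabilises $\Delta_{j+1}$. Now $\Delta_{j+1}$ is a Siemons--Wagner set, so $|P|>|G_{\Delta_{j+1}}|=|H|$. Hence there are distinct $\pi,\pi'\in P$ with $\pi\varphi_i=\pi'\varphi_{i'}$, where $i=i(\pi)$ and $i'=i(\pi')$. The element
\[
\rho=\pi^{-1}\pi'=\varphi_i\varphi_{i'}^{-1}
\]
of $P$ is not the identity. It maps $x_i$ to $x_{i'}$, fixes $B$ pointwise, and maps $\Delta_i$ onto $\Delta_{i'}$ preserving the order of the subscripts. So it permutes the subscripts from $i$ to $i'$ in a single cycle and fixes all the others. As it is an involution without fixed points on $j+1$ subscripts, we must have $j=1$.

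Thus $|P|=2$, and so $H=1$. Also $B=A$, so $\rho$ lies in $L$ and maps $x_1$ to $x_2$. Since $L_y\le H=1$, only one element of $L$ maps $x_1$ to $x_2$. Therefore $a_1^{-1}a_2=\rho$ is an involution.
\end{proof}

We can now finish, using a theorem of P.~M.~Neumann \cite{neumann}: if the proportion of commuting pairs in a finite group is at least $\varepsilon$, then the group has a normal subgroup $K$ whose index and derived subgroup $K'$ have size bounded in terms of $\varepsilon$.

\begin{proof}[Proof of Theorem~\ref{structure}]
Part (1) is contained in Lemma~\ref{ramsey}. Let $c$ be the number of conjugacy classes of $L$. By the Frobenius--Schur formula, the number of involutions in $L$ is at most the sum of the irreducible character degrees, and so at most $\sqrt{c|L|}$. By Lemma~\ref{ramsey}, the proportion $c/|L|$ of commuting pairs is therefore at least $1/M^4$. Let $K$ be given by Neumann's theorem.

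Applying Lemma~\ref{ramsey} to $K$, we see that the elements of order at most $2$ in the abelian group $K/K'$ form a subgroup of index at most $M^2$. Let $E$ be a Sylow $2$-subgroup of its inverse image in $K$. Then $E$ has exponent at most $2|K'|$ and index at most $M^2|K'|$ in $K$. With Lemma~\ref{large}, this proves (2).
\end{proof}

\section{Primitive groups}\label{prim}

In this section we prove Theorem~\ref{finite}. By Lemma~\ref{rank} we are dealing with groups of bounded rank, and we begin by recalling what is known about them.

A primitive group of rank $R$ has orbital graphs of diameter less than $R$. Primitive groups whose orbital graphs have bounded diameter were described by Liebeck, Macpherson and Tent. We need only the following consequence of their theorem and the O'Nan--Scott Theorem.

\begin{thm}[{\cite[Theorem 1.1]{lmt}}]\label{LMT}
A sequence of primitive groups $G$ of bounded rank, with degrees tending to infinity, has a subsequence of one of the following kinds.
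\begin{enumerate}
\item[(a)] $G=V\rtimes G_0$ is affine, and $G_0$ permutes transitively the summands of a decomposition $V=V_1\oplus\cdots\oplus V_s$, with $s$ bounded. The group induced on $V_1$ is semilinear over a field $\mathbb F_q$, and contains a classical group of some dimension $m\ge1$ over a subfield $\mathbb F_{q_0}$ (this is no condition if $m=1$). Both $(\dim_{\mathbb F_q}V_1)/m$ and $[\mathbb F_q:\mathbb F_{q_0}]$ are bounded.
\item[(b)] $G\le J\wr S_r$ in product action, with $r\ge1$ bounded, where $J$ is primitive and $\mathrm{soc}(G)=\mathrm{soc}(J)^r$. One of the following holds:
\begin{enumerate}
\item[(i)] $J$ has socle $A_m$, acting on subsets of bounded size;
\item[(ii)] $J$ is almost simple and classical, of dimension tending to infinity, acting on an orbit of subspaces or pairs of subspaces of bounded dimension or codimension, or (for symplectic groups in characteristic $2$) on quadratic forms;
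\item[(iii)] $J$ has simple diagonal type, with socle a bounded power of a simple group $T$ of Lie type of bounded Lie rank;
\item[(iv)] $J$ is almost simple, with socle $T$ of Lie type of bounded Lie rank.
\end{enumerate}
\end{enumerate}
\end{thm}

For case (iv) we need two further results. Let $T$ be defined over $\mathbb F_q$. Seitz \cite{seitz} proved that, if $q$ is large in terms of the Lie rank of $T$ and the permutation rank of $J$, then the point stabiliser in $T$ is a parabolic subgroup. Liebeck and Saxl \cite{ls} proved that $\mu(J)\le4/(3q)$, unless $T=\PSL(2,q)$ or $T$ is one of finitely many exceptions. On the projective line we have $\mu(J)\le(\sqrt q+1)/(q+1)$.

We also use Burnside's theorem that a finite linear group of bounded dimension and bounded exponent, the exponent being prime to the characteristic, has bounded order. Finally we need a lemma on algebraic groups; see \cite{mt} for the background.

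\begin{lem}\label{torus}
Let $\bG$ be a connected semisimple algebraic group, and $\bX$ the variety of cosets of a proper parabolic subgroup. Let $\bN$ be a connected unipotent subgroup such that the orbit $y^{\bN}$ is open in $\bX$. Then some torus of positive dimension in $\bG$ fixes $y$ and every fixed point of $\bN$ in $\bX$.
\end{lem}

\begin{proof}
Let $\bB$ be a Borel subgroup containing $\bN$. Then $y$ lies in the open $\bB$-orbit $\bC$, which is an affine space. Orbits of unipotent groups on affine varieties are closed, so $y^{\bN}=\bC$.

By the Bruhat decomposition, every $\bB$-orbit contains a fixed point of any given maximal torus of $\bB$. So we can choose a maximal torus $\bT\le\bB$ fixing $y$. Then $\bG_y$ contains the Borel subgroup opposite to $\bB$ with respect to $\bT$. Let $\bL$ be the Levi subgroup of $\bG_y$ containing $\bT$; then $\bB\bL=\bL\bB$ is the parabolic subgroup opposite to $\bG_y$. Let $z_1$ be the point of $\bX$ fixed by $\bB$. It lies in the open orbit of $\bG_y$.

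Suppose that $\bN$ fixes $z$. Then $\bC$ lies in one orbit of $\bG_z$, and so all pairs $(z,x)$ with $x\in\bC$ lie in the open orbit of $\bG$ on $\bX\times\bX$. Choose $b\in\bB$ such that $z_0=zb$ is fixed by $\bT$. The pair $(z_0,y)$ is the image of $(z,yb^{-1})$ under $b$, so it too lies in the open orbit. Thus $z_0$ and $z_1$ are $\bT$-fixed points in the same $\bG_y$-orbit. By the Bruhat decomposition again, $z_0\in z_1^{\bL}$. Hence
\[
z\in z_1^{\bL\bB}=z_1^{\bB\bL}=z_1^{\bL}.
\]
The connected centre of $\bL$ is a torus of positive dimension contained in $\bT$. It fixes $y$ and $z_1$, and hence every point of $z_1^{\bL}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
The case $k=1$ was settled in Section~\ref{prelim}. Fix $k\ge2$, and suppose that there is a sequence of primitive groups $G$ with $n\to\infty$, each having a Siemons--Wagner set $\Delta$ of size $k$. By Lemma~\ref{rank} we may assume that the sequence is of one of the kinds in Theorem~\ref{LMT}. In case (b), the rank of $J$ is at most that of $G$, and so is bounded. Put $H=G_\Delta$.

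\medskip
\noindent\emph{Case (a): affine groups.} The orbits of $H$ have length at most $k$, and only the identity fixes an affine basis of $V$ over the prime field. So $|H|\le k^{1+\log_2n}$, and $|G|\le n^k|H|$ is bounded by a fixed power of $n$. A classical group of large dimension $m$ over $\mathbb F_{q_0}$ has order at least $q_0^{m^2/4}$, whereas $n=q_0^{O(m)}$. Therefore $m$ is bounded. Hence $\dim_{\mathbb F_q}V_1$ is bounded, and $q\to\infty$.

An element of $G_0$ which moves one of the summands fixes at most $n/q$ vectors. Any other non-identity element induces a non-identity semilinear map on some summand, and so fixes at most $n/\sqrt q$ vectors. Thus $\mu(G)\to0$, and Theorem~\ref{structure} applies. Let $y$ and $E\le G_{(\Delta-y)}$ be the point and the $2$-subgroup which it provides. Since $k\ge2$, we may take a point of $\Delta-y$ as origin, so that $E\le G_0$.

Now $E$ has bounded exponent, $s$ is bounded, and groups of field automorphisms are cyclic. So $E$ has a subgroup $E_1$ of bounded index which fixes each summand and is $\mathbb F_q$-linear on it. Since $H=1$, we have $|y^{E_1}|=|E_1|\ge cn$ for a fixed $c>0$. If $q$ is odd, this contradicts Burnside's theorem. If $q$ is even, then $E_1$ is unipotent on $V_1$, so it acts trivially on a quotient of $V_1$ of order $q$. Its orbits on $V$ then have length at most $n/q$, again a contradiction.

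\medskip
\noindent\emph{Cases (b)(i) and (b)(ii): alternating and classical groups of unbounded rank.} Consider the first direct factor of $\mathrm{soc}(G)$, and the first coordinates of the points of $\Delta$. In case (i), these coordinates are subsets whose union has bounded size. In case (ii), they are fixed by every element which acts trivially on a suitable subspace of bounded dimension and on a suitable quotient of bounded dimension. So $G_{(\Delta)}$ contains an alternating group, or a quasisimple classical group, whose degree or dimension tends to infinity. Such a group eventually has no proper subgroup of index at most $k$. This contradicts Lemma~\ref{short}.

\medskip
\noindent\emph{Case (b)(iii): diagonal groups.} Let $T$ be defined over $\mathbb F_q$, so that $q\to\infty$. Consider the cosets of the diagonal subgroup represented by $(1,\ldots,1,t)$, for $t\in T$. Those given by $t$ and $t'$ lie in the same orbit of the point stabiliser only if an automorphism of $T$ maps $t'$ to $t$ or $t^{-1}$. But $T$ has at least a fixed multiple of $q$ conjugacy classes, and $|\Out(T)|=O(\log q)$. So the rank of $J$ is unbounded, a contradiction.

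\medskip
\noindent\emph{Case (b)(iv): groups of bounded Lie rank.} Here the order of the field tends to infinity. By the theorem of Seitz, the point stabiliser in $S=\mathrm{soc}(G)=T^r$ is parabolic. By the theorem of Liebeck and Saxl, $\mu(J)\to0$. An element of $G$ which permutes the coordinates non-trivially fixes at most $n^{1-1/r}$ points. Hence $\mu(G)\to0$, and Theorem~\ref{structure} applies.

So $H=1$, and we have a point $y\in\Delta$ and a $2$-subgroup $E$ of bounded exponent in $L=G_{(\Delta-y)}$, with $|E|\ge cn$ for a fixed $c>0$. Also $|L|\le n$, because $L_y=1$. The group $\Out(T)$ has a cyclic subgroup of bounded index, and $r$ is bounded, so $E\cap S$ has bounded index in $E$. The group $S$ has a faithful representation of bounded dimension in its defining characteristic. By Burnside's theorem, this characteristic is $2$.

Passing to a subsequence, we can write $S=O^{2'}(\bG^\sigma)$, where $\bG$ is a fixed semisimple group of adjoint type over $\overline{\mathbb F}_2$ and $\sigma$ is a Steinberg endomorphism. The index of $S$ in $\bG^\sigma$ is bounded, and $\Omega$ is identified with $\bX^\sigma$, for a fixed variety $\bX$ as in Lemma~\ref{torus}. Let $q$ now denote the absolute value of the eigenvalues of $\sigma$ on the character group of a $\sigma$-stable maximal torus; then $q\to\infty$. For a closed connected $\sigma$-stable subgroup $\bK$, the standard order formulae give
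\[
|\bK^\sigma|=(1+o(1))\,q^{\dim\bK}.
\]
In particular $n=(1+o(1))\,q^{\dim\bX}$. If $\bK$ is not unipotent, then a $\sigma$-stable maximal torus of $\bK$ yields a subgroup of $\bK^\sigma$ of odd order at least $q-1$.

Let $\bN$ be the identity component of the pointwise stabiliser of $\Delta-y$ in $\bG$. The stabilisers of $(k-1)$-tuples of points of $\bX$ form an algebraic family, so they have a bounded number of components. Hence $\bN^\sigma\cap S$ has bounded index in both $\bN^\sigma$ and $L\cap S$. Two things follow. First, $|\bN^\sigma|/n$ lies between two positive constants, so $\dim\bN=\dim\bX$. Second, $\bN^\sigma$ has a $2$-subgroup of bounded index, so $\bN$ is unipotent.

Since $H=1$, the $\sigma$-stable group $\bG_{(\Delta)}$ has a bounded number of $\sigma$-fixed elements, and so it has dimension $0$. Thus $\bN_y$ is finite, and $y^{\bN}$ is open in $\bX$. But now Lemma~\ref{torus} gives a torus of positive dimension in $\bG_{(\Delta)}$. This contradiction completes the proof.
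\end{proof}

\section{Infinite families}\label{examples}

Theorem~\ref{structure} suggests where to look for examples: in groups having an elementary abelian $2$-subgroup with a large regular orbit. The next lemma turns this into a construction.

\begin{lem}\label{construct}
Let $G$ be a permutation group on $\Omega$, let $X$ and $F$ be disjoint non-empty subsets of $\Omega$, and put $Q=G_X$. Suppose that
\begin{enumerate}
\item $Q$ stabilises $F$, and the kernel $U$ of its action on $F$ is an elementary abelian $2$-group acting regularly on $X$;
\item $|Xg\setminus X|>|F|/4+1$ for all $g\in G\setminus Q$;
\item there is $\Lambda\subseteq F$ with $|\Lambda|\le|F|/4$ and $Q_\Lambda=U$.
\end{enumerate}
Choose $\Lambda$ in (3) of the smallest possible size, and let $y\in X$. Then
\[
\Delta=\Omega\setminus\big((X-y)\cup\Lambda\big)
\]
is a Siemons--Wagner set, of size $n-|X|-|\Lambda|+1$.
\end{lem}

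\begin{proof}
Let $g\in G_\Delta$. Then $Xg\subseteq(X-y)\cup\Lambda\cup\{yg\}$, so $|Xg\setminus X|\le|\Lambda|+1$. By (2), $g\in Q$. Hence $g$ fixes $y$ and stabilises $\Lambda$, so that $g\in U_y=1$. Thus $G_\Delta=1$, and it remains to show that $G_{\Delta+x}\ne1$ for each $x\notin\Delta$.

If $x\in X-y$, the element of $U$ mapping $y$ to $x$ is an involution. It stabilises $X\setminus\{x,y\}$ and $\Lambda$, and hence $\Delta+x$.

If $x\in\Lambda$, then $Q_{\Lambda-x}$ properly contains $U$, by the minimality of $\Lambda$. So it has order greater than $|X|$, and contains a non-identity element fixing $y$. This element stabilises $X-y$ and $\Lambda-x$, and hence $\Delta+x$.
\end{proof}

Condition (3) is verified by a random choice, in the manner of Cameron, Neumann and Saxl \cite{cns}.

\begin{lem}\label{random}
Let $R$ be a permutation group on $F$, in which every non-identity element moves at least $|F|/3$ points. If $|R|\,(25/32)^{|F|/9}\le1/2$, then some subset of $F$ of size at most $|F|/4$ has trivial stabiliser in $R$.
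\end{lem}

\begin{proof}
Put each point of $F$ into $\Lambda$ independently with probability $1/8$. For $g\ne1$ there are at least $|F|/9$ disjoint $2$-sets of the form $\{w,wg\}$. If $g$ stabilises $\Lambda$, then each of them is contained in $\Lambda$ or disjoint from it; for a given one, this has probability $25/32$. So $R_\Lambda\ne1$ with probability less than $1/2$. By Markov's inequality, $|\Lambda|>|F|/4$ with probability at most $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinite}]
We apply Lemma~\ref{construct} to each row of Table~\ref{t:ex}. In both cases every point of $F$ has a non-trivial stabiliser in $Q/U$, so that $|\Lambda|\ge2$ and $k\le n-|X|-1$.

\medskip
\noindent\emph{Case $G=\AGL(d,2)$.} Let $F$ be an affine hyperplane and $X$ its complement. Take the origin in $F$, and let $\lambda$ be the linear form with kernel $F$. The pointwise stabiliser $U$ of $F$ consists of the maps $v\mapsto v+\lambda(v)w$ with $w\in F$, so (1) holds. If $Xg\ne X$, then $|Xg\setminus X|\ge|F|/2$, so (2) holds for large $d$. The group $Q/U=\AGL(d-1,2)$ has order at most $2^{d^2}$, and its non-identity elements move at least half of the $2^{d-1}$ points of $F$. So Lemma~\ref{random} gives (3) for large $d$. We obtain $k\le n/2-1$.

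\medskip
\noindent\emph{Case $G=\PSL(d,q)\wr S_r$.} Here $\Omega=\Pi^r$, where $\Pi$ is the set of points of the projective space. The group is primitive, since $\PSL(d,q)$ is primitive and not regular. Let $\Pi_0$ be a hyperplane, and put
\[
X=(\Pi\setminus\Pi_0)^r,\qquad F=\Pi_0^r .
\]
Then $Q$ is the wreath product of the stabiliser of $\Pi_0$ with $S_r$.

An element of $\PSL(d,q)$ fixing $\Pi_0$ pointwise comes from a matrix of determinant $1$ which acts as a scalar $c$ on the corresponding subspace. On the quotient by this subspace it acts as $c^{1-d}$, which equals $c$ because $q-1$ divides $d$. So the element is an elation with axis $\Pi_0$. These elations all lie in $\PSL(d,q)$ and, since $q$ is even, they form an elementary abelian $2$-group acting regularly on $\Pi\setminus\Pi_0$. The group $U$ is the direct product of $r$ copies of this group, so (1) holds.

If $g\notin Q$, then $Xg$ is a product of complements of hyperplanes, at least one of which differs from $\Pi_0$. Since $|\Pi_0|<2q^{d-2}\le q^{d-1}$, we have
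\[
|Xg\setminus X|\ge q^{d-2}\,q^{(d-1)(r-1)}>|F|/2 .
\]
This gives (2) for large $d$.

Next, $Q/U$ is a subgroup of $\PGL(d-1,q)\wr S_r$. For $d\ge4$, a non-identity element of $\PGL(d-1,q)$ fixes at most $(q^{d-2}-1)/(q-1)+1\le2|\Pi_0|/3$ points of $\Pi_0$. An element permuting the coordinates non-trivially fixes at most $|F|/|\Pi_0|$ points of $F$. Moreover $|Q/U|\le q^{d^2r}r!$ and $|F|\ge q^{(d-2)r}$. So Lemma~\ref{random} gives (3) for all $q$, once $d$ is large in terms of $r$.

Finally, $|X|/n>(1-1/q)^r\ge1-r/q$. Hence $k<rn/q-1$, and this is less than or equal to $n/2-1$ because $q\ge2r$.
\end{proof}

\section{Problems}\label{problems}

By Theorem~\ref{finite}, the answer to the first problem is a finite list for each $k$.

\begin{problem}
Find the primitive groups of degree $n\ge2k+2$ with $\star_k$, for $k=4$ and $k=5$.
\end{problem}

Let $f(k)$ be the largest degree of a primitive group with $\star_k$. Theorem~\ref{infinite} shows that $f(k)\ge(1-o(1))\,k\log k/\log\log k$ for infinitely many $k$.

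\begin{problem}
Give an explicit upper bound for $f(k)$. Is $f(k)=k^{1+o(1)}$?
\end{problem}

All the groups in Table~\ref{t:ex} have characteristic $2$. Theorem~\ref{structure} offers a reason for this, but only when $k$ is small.

\begin{problem}
Let $G$ be a primitive group of sufficiently large degree $n$, having $\star_k$ for some $k\le n/2-1$. Must $G$ be $\AGL(d,2)$, or have as its socle a direct power of $\PSL(d,q)$ with $q$ even?
\end{problem}

\end{document}
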